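\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\df}{\mathfrak d}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\ad}{\mathrm{ad}}

\title{Second-Order Theory for Noisy Quantum Metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the standard quantum limit, $n$ uses of a noisy channel yield quantum Fisher information $nf+o(n)$, whether they are made in parallel or adaptively. We determine the size of the advantage of adaptivity for two classes of channels. In the first, which contains every nondegenerate family of full Kraus rank, the best parallel strategy falls short of $nf$ by $8\sqrt{\kappa n}+o(\sqrt n)$ with $\kappa$ explicit. In the second, which contains amplitude damping, the shortfall has order $n^{2/3}$ with an Airy constant, and no channel has a larger order. Adaptive control reduces these shortfalls to $O(\log n)$ and $O(\sqrt{n\log n})$ whenever a certain conjugate parameter is visible at the channel output. The advantage of adaptivity is therefore unbounded under depolarizing noise, erasure and amplitude damping. Under dephasing the conjugate parameter is invisible, and every adaptive strategy loses at least order $\sqrt n$.
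\end{abstract}

\section{Introduction}

Quantum metrology asks how precisely a parameter of a physical process can be estimated from $n$ uses of that process \cite{GLM}. The experimenter may send one entangled probe through all the uses in parallel, or may make the uses in sequence with arbitrary quantum control in between. Demkowicz-Dobrza\'nski and Maccone \cite{DM} conjectured that these two classes of strategies are equivalent to first order in $n$, even in the presence of noise. Zhou and Jiang \cite{ZJ} proved this at the standard quantum limit, where almost all noisy channels lie, and Kurdzia{\l}ek et al.\ \cite{KGAD} proved it in general.

First-order equivalence does not say how much adaptivity is worth. Numerical optimization shows a strict advantage for small $n$ \cite{LHYY,KGAD}. To our knowledge, it has remained open how this advantage grows at the standard quantum limit, and even whether it is bounded for a model as basic as depolarizing noise. The question concerns the second-order term in a joint optimization over probes, controls and measurements. In this paper we find the leading term of the advantage, with its exact constant, under explicit conditions on a single use of the channel.

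\subsection{Main Results}

Let $\mathcal E_\theta$ be a family of channels between finite-dimensional systems $A$ and $B$, differentiable at an interior point $\theta_0$. The quantum Fisher information (QFI) of a state $\rho$ with derivative $\dot\rho$ is $\sup_O\{2\tr\dot\rho O-\tr\rho O^2\}$, over Hermitian $O$. Let $F_n^{\pa}\le F_n^{\ad}$ be the suprema of the output QFI at $\theta_0$ over parallel and adaptive strategies with $n$ uses. Noiseless ancillas are allowed, and strategies may depend on $\theta_0$. We consider families at the standard quantum limit, for which both quantities are $nf+o(n)$ and at most $nf$ \cite{ZJ}. Our objects are the \emph{shortfalls}
\[
\Delta_n^{\pa}:=nf-F_n^{\pa},\qquad \Delta_n^{\ad}:=nf-F_n^{\ad}.
\]

Section \ref{sec:red} reduces the shortfall to a hiding problem. A strategy is penalized by the information that the \emph{environment} acquires about a fictitious parameter $\varphi$, conjugate to $\theta$. A parallel strategy can hide $\varphi$ by randomizing its input, and the best trade-off is a ground state energy. In Section \ref{sec:par} we prove that $\Delta_n^{\pa}=O(n^{2/3})$ for every family, and that
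\begin{equation}\label{eq:main}
\Delta_n^{\pa}=8\sqrt{\kappa n}+o(\sqrt n)
\qquad\text{or}\qquad
\Delta_n^{\pa}=\zeta\,(16|c|n)^{2/3}+o(n^{2/3})
\end{equation}
for \emph{regular} and \emph{edge} families respectively. The constants $\kappa$ and $c$ are explicit, and $-\zeta\approx-2.338$ is the largest zero of the Airy function.

An adaptive strategy can instead estimate $\varphi$ and cancel it by feedback, provided that $\varphi$ is visible at the output. Section \ref{sec:ad} shows that this removes the whole leading term in \eqref{eq:main}, which is then also the leading term of $F_n^{\ad}-F_n^{\pa}$. Section \ref{sec:ex} evaluates these results for phase estimation with a qubit; see Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Noise & $f$ & $\Delta_n^{\pa}$ & $\Delta_n^{\ad}$\\
\midrule
Depolarizing & $2\eta^2/((1-\eta)(1+2\eta))$ & $2f^{3/2}\sqrt n$ & $\Theta(\log n)$\\
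Erasure & $\eta/(1-\eta)$ & $2f^{3/2}\sqrt n$ & $O(\log n)$\\
Dephasing & $\eta^2/(1-\eta^2)$ & $2f^{3/2}\sqrt n$ & at least $\sqrt2f^{3/2}\sqrt n$\\
Amplitude damping & $4\eta/(1-\eta)$ & $\zeta f^{4/3}n^{2/3}$ & $O(\sqrt{n\log n})$\\
\bottomrule
\end{tabular}
\caption{Shortfalls for fixed $0<\eta<1$. Explicit expressions in $n$ hold up to a factor $1+o(1)$.}
\label{tab}
\end{table}

\subsection{Related Work}

The closest work on parallel strategies is by Knysh, Smelyanskiy and Durkin \cite{KSD}. Using a continuum approximation over two-mode states, they derived an Airy correction for loss in one arm of an interferometer and a $\sqrt n$ correction for loss in both. Knysh, Chen and Durkin \cite{KCD} developed this into a particle-in-a-potential picture for several types of noise. That picture is theirs, and our parallel constants for amplitude damping and erasure agree with \cite{KSD}. We add proofs that cover all probes and ancillas, formulas for general channels, and the adaptive theory.

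The bound $nf$ comes from minimizing over Kraus representations \cite{FI,EMD,DKG,DM}. Zhou and Jiang \cite{ZJ} attain it to first order by error correction and spin squeezing. Finite-$n$ upper bounds appear in \cite{KD,KGAD,KAD}, and \cite{KDMCD} optimizes adaptive strategies numerically for moderate $n$. Recently Wei, Li and Pang \cite{WLP} showed that $nf$ also bounds all strategies with indefinite causal order. This confines any advantage of such strategies to the subleading terms studied here.

Several of our tools are borrowed. The reduction in Section \ref{sec:red} is a form of the variational principle of Fujiwara and Imai \cite{FI} and Escher et al.\ \cite{EDZM}. The integration by parts in Lemma \ref{lem:mix} is the one behind the van Trees inequality \cite{GL}. Pairing a squared ground state, used as a prior, with its logarithmic derivative is the second-order minimax method of Levit \cite{Levit} and Bickel \cite{Bickel}. Sudijono, Dobriban and Tchetgen Tchetgen \cite{SDT} carry it out for a linear potential, and we use the corresponding Airy--Riccati identity for edge families.

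\section{Reduction to a Hiding Problem}\label{sec:red}

Let $V:A\to B\otimes E$ be a minimal Stinespring isometry of $\mathcal E_{\theta_0}$. Choose $\dot V$ with $\dot{\mathcal E}(\rho)=\tr_E(\dot V\rho V^\dagger+V\rho\dot V^\dagger)$. The letters $b$ and $k$ denote Hermitian operators on $E$, and we suppress identity factors. The standard quantum limit holds exactly when $V^\dagger(i\dot V+bV)=0$ for some $b$ \cite{ZJ}, which we assume throughout. Among all $D=i\dot V+bV$ with $V^\dagger D=0$, fix one of least operator norm. Then $f=4a$, where $a:=\|D\|^2$. Define
\begin{gather*}
G:=a-D^\dagger D\ge0,\qquad \cK:=\{k:V^\dagger kV=0\},\qquad \Gamma(b):=D^\dagger bV+V^\dagger bD,\\
\cN(\sigma):=\tr_BV\sigma V^\dagger,\qquad M(\sigma):=\tr_B(D\sigma V^\dagger+V\sigma D^\dagger).
\end{gather*}
Thus $\tr\sigma\Gamma(b)=\tr M(\sigma)b$, and minimality means $\cN(1)>0$. The channel has \emph{full Kraus rank} if $\dim E=\dim A\dim B$. In that case $D=TV$ for some operator $T$ on $E$.

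The conjugate parameter is defined by the isometries $V_\varphi:=(V+\varphi D)(1+\varphi^2D^\dagger D)^{-1/2}$. Given a strategy, write $\av X$ for an expectation when every use is $V$. Write $\partial\av X$ for its derivative at $\varphi=0$ when every use is $V_\varphi$. Let $\sigma_l$ be the reduced input to use $l$, and let $E_l$ be the environment of that use. The \emph{deficit} after $l$ uses is
\begin{equation}\label{eq:def}
\df_l:=\sum_{j\le l}\tr\sigma_jG+J_l,\qquad J_l:=\sup_H\{\partial\av H-\av{H^2}\},
\end{equation}
where $H$ ranges over Hermitian operators on $E_1\cdots E_l$. Here $4J_l$ is the QFI of the environment about $\varphi$, and $\df_l$ is nondecreasing in $l$.

We may take the initial state pure and all controls isometric, keeping every measurement record coherently. This does not change the deficit and cannot decrease the QFI.

\begin{theorem}[Reduction]\label{thm:red}
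The output QFI of such a strategy is at most $nf-4\df_n$. Equality holds if the state of $E_1\cdots E_n$ is invertible, or if the channel has full Kraus rank.
\end{theorem}

The cost of a single input state $\sigma$ is measured by
\[
u(\sigma):=\tr\sigma G+\sup_{k\in\cK}\{\tr\sigma\Gamma(k)-\tr\cN(\sigma)k^2\}.
\]
We call $\sigma$ \emph{optimal} if $u(\sigma)=0$.

\begin{lemma}[Optimal states]\label{lem:opt}
The function $u$ is nonnegative, convex and lower semicontinuous, and optimal states exist. A state $\sigma_*$ is optimal if and only if $\tr\sigma_*G=0$ and $\tr\sigma_*\Gamma(k)=0$ for all $k\in\cK$. In that case there is a traceless Hermitian $C$ with
\begin{equation}\label{eq:C}
M(\sigma_*)=2\cN(C).
\end{equation}
\end{lemma}

Equation \eqref{eq:C} is what makes hiding possible. To first order, the environment cannot distinguish a change of $\varphi$ from a shift of the input by $2\varphi C$. We write $\tau_*:=\cN(\sigma_*)$.

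\section{Analysis of Parallel Strategies}\label{sec:par}

To accommodate symmetric models, fix a compact group acting unitarily on $A$, $B$ and $E$, for which $V$ and $D$ are intertwiners. The trivial group is allowed. Averaging an optimal state over the group gives an invariant one. Call the family \emph{nondegenerate} if there is only one invariant optimal state $\sigma_*$, and its support equals $\ker G$. These are the usual uniqueness and strict complementarity conditions for the semidefinite program defining $f$. A nondegenerate family is
\begin{itemize}
\item \emph{regular} if $\sigma_*>0$ or the channel has full Kraus rank;
\item an \emph{edge} family if $\tau_*>0$, $G$ has rank one, $G=V^\dagger bV$ for some $b$, and $c:=\tr CG\ne0$.
\end{itemize}
In the second case $2c=\tr\sigma_*\Gamma(b)$, so $c$ does not depend on the choice of $C$.

For a regular family, let $Q$ project onto $\ker\sigma_*$, and let $\cT$ be the space of Hermitian $\delta$ with $Q\delta Q=0$. With $\sigma_*^+$ the pseudoinverse, put
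\begin{equation}\label{eq:kappa}
\begin{aligned}
q(\delta)&:=\tr(G\delta\sigma_*^+\delta)+\sup_{k\in\cK}\{\tr\delta\Gamma(k)-\tr\tau_*k^2\},\\
\kappa&:=\min\{q(C):C\in\cT,\ 2\cN(C)=M(\sigma_*)\}.
\end{aligned}
\end{equation}
Once $D$ and $\sigma_*$ are known, computing $\kappa$ requires only linear algebra.

\begin{theorem}[Second-order behavior of parallel strategies]\label{thm:par}\
\begin{enumerate}
\item[(a)] Every family satisfies $\Delta_n^{\pa}=O(n^{2/3})$.
\item[(b)] A regular family has $\kappa<\infty$ and $\Delta_n^{\pa}=8\sqrt{\kappa n}+o(\sqrt n)$. If $\kappa=0$, independent probes attain $nf$ for every $n$.
\item[(c)] An edge family has $\Delta_n^{\pa}=\zeta\,(16|c|n)^{2/3}+o(n^{2/3})$.
\end{enumerate}
\end{theorem}

The following heuristic explains the two exponents; the proof is in Appendix \ref{app:par}. Draw $x$ from a density $w^2$ and send $n$ copies of a state near $\sigma_*+xC$. The environment learns essentially $x+2\varphi$, which contributes $4\int w'^2$ to the deficit. Leaving $\sigma_*$ costs some amount $W(x)$ per use. We are led to
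\[
\inf_{\int w^2=1}\int\bigl(4w'^2+nW w^2\bigr)\,dx,
\]
the ground state energy of $-4\,d^2/dx^2+nW$. In the regular case $W(x)\approx\kappa x^2$, and the energy is $2\sqrt{\kappa n}$. In the edge case positivity confines $x$ to a half-line, where $W(x)\approx|cx|$. The energy is then $\zeta(4c^2n^2)^{1/3}$. The main work is to show that no other entangled probe does better.

\begin{remark}[The usual finite-$n$ bound]
The bound $F_n^{\pa}\le4\min_b\{n\|D+bV\|^2+n(n-1)\|V^\dagger bV\|^2\}$ of \cite{FI,KD} cannot detect these corrections. Testing on $\sigma_*$ gives $\|D+bV\|^2\ge a-2\|C\|_1\|V^\dagger bV\|$, so the right side is always $nf-O(1)$.
\end{remark}

\section{Analysis of Adaptive Strategies}\label{sec:ad}

Let $\psi_*$ purify an optimal state $\sigma_*$. Call the family \emph{visible} if, for one use with input $\psi_*$, some observable $O$ on the output and ancilla has $\partial\av O\ne0$.

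\begin{theorem}[Second-order behavior of adaptive strategies]\label{thm:ad}\
\begin{enumerate}
\item[(a)] Every visible family has $\Delta_n^{\ad}=O(\sqrt{n\log n})$. If it is also regular, then $\Delta_n^{\ad}=O(\log n)$.
\item[(b)] A regular family with $\kappa>0$ and full Kraus rank has $\Delta_n^{\ad}=\Omega(\log n)$.
\item[(c)] A regular family with $\kappa>0$ and $\sigma_*>0$ that is not visible has $\Delta_n^{\ad}=\Theta(\sqrt n)$.
\end{enumerate}
\end{theorem}

The strategy in (a) works in batches of doubling length. It forms an estimate $\hat\varphi$ from one batch and shifts the inputs of the next by about $-2\hat\varphi C$. The environment then sees essentially the error $\hat\varphi-\varphi$, whose law hardly depends on $\varphi$. In the regular case each batch costs $O(1)$. A classical analogue is that $X_t-\int_0^tX_s\,ds/s$ is a driftless Brownian motion whenever $X$ is a Brownian motion with constant drift \cite{JY}. Of course $\varphi=0$ in the actual experiment. The estimate is computed coherently, and its purpose is to shape the entanglement of the probe.

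\begin{corollary}[The advantage of adaptivity]
For a visible family,
\[
F_n^{\ad}-F_n^{\pa}=
\begin{cases}
8\sqrt{\kappa n}+o(\sqrt n)&\text{in the regular case},\\
\zeta\,(16|c|n)^{2/3}+o(n^{2/3})&\text{in the edge case}.
\end{cases}
\]
\end{corollary}

Strategies with indefinite causal order have QFI at most $nf$ \cite[Theorem 3]{WLP}. For a visible regular family they therefore gain only $O(\log n)$ over adaptive strategies.

\section{Comparison of Standard Noise Models}\label{sec:ex}

Consider the qubit rotation $e^{-i\theta Z/2}$ followed by noise with parameter $0<\eta<1$. Depolarizing noise multiplies the Bloch vector by $\eta$, and dephasing multiplies its two transverse components by $\eta$. Under erasure the qubit survives with probability $\eta$. Under amplitude damping the excited state survives with probability $\eta$.

\begin{proposition}[Phase estimation]\label{prop:ex}
Depolarizing noise, erasure and dephasing are regular, with $\kappa=f^3/16$. Amplitude damping is an edge family, with $c=f^2/16$. All but dephasing are visible, and all entries of Table \ref{tab} hold.
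\end{proposition}

The three regular models have the same parallel expansion as a function of $f$, but they respond differently to control. Under depolarizing noise or erasure, a parallel experiment needs $(2+o(1))\sqrt{fn}$ additional uses to match an adaptive one. Under dephasing, adaptivity can asymptotically remove at most a fraction $1-1/\sqrt2\approx0.29$ of the shortfall. This is consistent with the modest gains for dephasing found numerically in \cite{KGAD}.

\section{Discussion}

Parallel and adaptive strategies agree to first order, but for visible regular and edge families they separate at second order, unless independent probes are already optimal. The size of the separation is a ground state energy determined by one use of the channel.

Some questions remain. For families outside our two classes we give only upper bounds on the shortfalls. We have not determined the constant in front of $\log n$, or the exact adaptive order for erasure and amplitude damping. For dephasing, $\Delta_n^{\ad}/(f^{3/2}\sqrt n)$ is asymptotically between $\sqrt2$ and $2$, and we do not know its limit. Finally, the QFI governs an experiment that is repeated many times. The second-order minimax error of a single run, with $\theta_0$ unknown, is a separate problem.

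\appendix

\section{Proofs for Section \ref{sec:red}}

Call a Hermitian $R$ \emph{admissible} for $\tau\ge0$ if $\av{v|R|v}=0$ for all $v\in\ker\tau$. Lemma \ref{lem:adm} shows that then $R=\tau\Lambda+\Lambda\tau$ for a Hermitian $\Lambda$, and collects the properties of $j(\tau,R):=\tr\tau\Lambda^2$. The derivative of the Choi matrix of $\mathcal E_\theta$ is admissible for the Choi matrix. Applying its $\Lambda$ to the vectorized Kraus operators of $V$ produces $\dot V$. A least-norm $D$ exists because $b\mapsto bV$ is injective.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $\Psi$ be the final pure state of the laboratory and the environments, with marginals $\rho$ and $\rho_E$. Let $\Phi_l$ be the vector obtained by replacing $V$ with $D$ in use $l$, and put $\Phi=\sum_l\Phi_l$. Replacing $\dot V$ by $-iD$ does not change $\dot{\mathcal E}$, so we may take $\dot\Psi=-i\Phi$. Since $V^\dagger D=0$, the $\Phi_l$ are orthogonal, and $\|\Phi\|^2=na-\sum_l\tr\sigma_lG$.

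The QFI is $F=\sup_O\{4\re\av{O\Psi|\dot\Psi}-\|O\Psi\|^2\}$, over Hermitian $O$ on the laboratory. So $F/4$ is the squared norm of the projection of $\dot\Psi$ onto the real subspace $\{O\Psi\}$. In a Schmidt basis, the real orthogonal complement of this subspace is seen to be $\{iH\Psi\}\oplus(\ker\rho\otimes\ker\rho_E)$, with $H$ Hermitian on the environments. Since $\partial\av H=2\re\av{\Phi|H\Psi}$,
\[
F/4\le\min_H\|\Phi-H\Psi\|^2=\|\Phi\|^2-J_n=na-\df_n.
\]
Equality holds if $\Phi$ has no component in $\ker\rho\otimes\ker\rho_E$. This is so if $\rho_E>0$. It is also so if $D=TV$, because then $\Phi_l=T_l\Psi$, with $T_l$ acting on $E_l$.
\end{proof}

We will use two consequences of this expansion repeatedly. First, uses later than $l$ do not contribute to $\partial\av X$ when $X$ acts on $E_1\cdots E_l$. Second, if $k\in\cK$ and $X$ is Hermitian on $E_1\cdots E_{l-1}$, then $V^\dagger kV=0$ gives
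\begin{equation}\label{eq:rule}
\av{Xk_l}=0,\qquad \partial\av{Xk_l}=\av{X\otimes\Gamma(k)_{A_l}}.
\end{equation}
The subscript $A_l$ indicates an operator on the input, just before use $l$.

\begin{proof}[Proof of Lemma \ref{lem:opt}]
We have $u(\sigma)=a-\inf_{k\in\cK}\tr\sigma(D-kV)^\dagger(D-kV)$. This is a supremum of affine functions, and $k=0$ shows $u\ge0$. By Sion's minimax theorem, $\min u=a-\inf_k\|D-kV\|^2=0$. Taking small multiples of $k$ gives the characterization of the zeros. Finally, $\cK$ is the orthogonal complement of the range of $\cN$, so $M(\sigma_*)$ lies in that range. Also $2\tr C=\tr\sigma_*\Gamma(1)=0$.
\end{proof}

\section{Proofs for Section \ref{sec:par}}\label{app:par}

For a smooth curve of states $\sigma_x$ on an open interval, put
\[
\tau_x:=\cN(\sigma_x),\qquad R_x:=M(\sigma_x)-2\cN(\sigma_x').
\]
By Lemma \ref{lem:adm}, $R_x$ is admissible for $\tau_x$. It is also traceless.

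\subsection{Proof of the Upper Bounds on the Shortfall}

\begin{lemma}[Hiding by mixing]\label{lem:mix}
Let $w$ be real, smooth and compactly supported in the interval, with $\int w^2=1$. A purification of $\int\sigma_x^{\otimes n}w(x)^2dx$ has deficit
\[
\df_n\le n\int\{\tr\sigma_xG+j(\tau_x,R_x)\}w^2+4\int w'^2.
\]
\end{lemma}

\begin{proof}
Write $M(\sigma_x)=\tau_x\Lambda_x+\Lambda_x\tau_x+2\tau_x'$, where $\tr\tau_x\Lambda_x=0$. Put $S_x=\sum_l(\Lambda_x)_l-2w'/w$ where $w\ne0$. Integration by parts gives
\[
\partial\av H=\int\tr\bigl[\tau_x^{\otimes n}(HS_x+S_xH)\bigr]w^2.
\]
Completing the square yields $J_n\le\int\tr(\tau_x^{\otimes n}S_x^2)w^2\le\int\{n\,j(\tau_x,R_x)w^2+4w'^2\}$.
\end{proof}

In each construction below, either $\tau_x>0$ or the channel has full Kraus rank. Theorem \ref{thm:red} therefore gives $\Delta_n^{\pa}\le4\df_n$.

\medskip\noindent\emph{General families.} Let $d=\dim A$, and fix $\varepsilon>0$ with $8\varepsilon d\|C\|\le1$. For $0<t\le1/2$, consider
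\begin{equation}\label{eq:curve}
\sigma_x=(1-t)\sigma_*+t\,\frac{1}{d}+xC,\qquad |x|\le4\varepsilon t.
\end{equation}
Here $\tr\sigma_xG=O(t)$, $R_x=M(\sigma_x-\sigma_*)=O(t)$, and $\tau_x\ge t\cN(1)/(2d)$. Hence $j(\tau_x,R_x)=O(t)$. Rescaling a fixed $w$ to width $t$ gives $\df_n=O(nt+t^{-2})$. The choice $t=n^{-1/3}$ proves (a).

\medskip\noindent\emph{Regular families.} We need two facts.
\begin{itemize}
\item[(i)] If $\sigma$ has the rank of $\sigma_*$, then $\cN(\sigma)$ has the rank of $\tau_*$.
\item[(ii)] If $\cN(\delta)$ is admissible for $\tau_*$, then $\delta\in\cT$.
\end{itemize}
Both are trivial if $\sigma_*>0$. For full Kraus rank, expanding the Kraus operators in matrix units gives $\cN(\sigma)=S(\sigma\otimes1_B)S^\dagger$ with $S$ invertible, and both facts follow.

By (ii), any solution $C$ of \eqref{eq:C} lies in $\cT$. The states with the rank of $\sigma_*$ form a manifold, whose tangent space at $\sigma_*$ is the traceless part of $\cT$. Take a smooth curve in it with $\sigma_0=\sigma_*$ and $\sigma_0'=C$. With $P=1-Q$, we have $Q\sigma_xQ=Q\sigma_xP(P\sigma_xP)^{+}P\sigma_xQ$. Since $G=QGQ$, this gives $\tr\sigma_xG=x^2\tr(GC\sigma_*^+C)+o(x^2)$.

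Next, $R_0=0$. By (i) and Lemma \ref{lem:adm}, applied to $R_x/x$, the operator $R_0'=M(C)-2\cN(\sigma_0'')$ is admissible for $\tau_*$, and $j(\tau_x,R_x)=x^2j(\tau_*,R_0')+o(x^2)$. For $k\in\cK$ we have $\tr C\Gamma(k)=\tr R_0'k$. So the supremum in $q(C)$ is at most $j(\tau_*,R_0')$. It is attained at some $k$ and equals $\tr\tau_*k^2$.

Stationarity gives $R_0'-\tau_*k-k\tau_*=2\cN(\delta)$ for some Hermitian $\delta$. This $\delta$ is traceless, and it lies in $\cT$ by (ii). We may therefore modify the curve so that $\sigma_0''$ increases by $\delta$. Then $R_0'=\tau_*k+k\tau_*$, and
\begin{equation}\label{eq:cost}
\tr\sigma_xG+j(\tau_x,R_x)=q(C)x^2+o(x^2).
\end{equation}

The minimum in \eqref{eq:kappa} is attained. Indeed, if $\sigma_*>0$ then $q$ is a finite nonnegative quadratic form, and for full Kraus rank $C$ is unique. From now on $C$ is a minimizer, which we may take invariant by averaging. Lemma \ref{lem:mix} with $w(x)=n^{1/8}w_0(n^{1/4}x)$ gives
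\[
\df_n\le\sqrt n\int(\kappa x^2w_0^2+4w_0'^2)+o(\sqrt n).
\]
The infimum over $w_0$ is the oscillator ground state energy $2\sqrt\kappa$.

\medskip\noindent\emph{Edge families.} For small $x$ with $cx>0$, the operator $\sigma_x=\sigma_*+xC$ is a state. Indeed, its Schur complement on the line $\ker\sigma_*$ is $cx/\|G\|-O(x^2)$. We have $\tr\sigma_xG=|cx|$, and $j(\tau_x,R_x)=O(x^2)$ because $\tau_*>0$. Rescaling by $n^{-1/3}$ gives
\[
\df_n\le n^{2/3}\int_0^\infty(|c|xw_0^2+4w_0'^2)+O(n^{1/3})
\]
for normalized $w_0\in C_c^\infty(0,\infty)$. The infimum is the Dirichlet ground state energy $\zeta(4c^2)^{1/3}$, and $4(4c^2)^{1/3}=(16|c|)^{2/3}$.

\subsection{Proof of the Lower Bounds on the Shortfall}

\begin{lemma}[Reduction to one input]\label{lem:conv}
Fix $b$ and put $\ell(\sigma)=\tr\sigma V^\dagger bV$. For $p\in C_c^\infty(\mathbb R)$ and $1\le m\le n/2$, every parallel strategy satisfies
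\[
\df_n\ge\min_\sigma\bigl\{(n-m)u(\sigma)+p'(\ell(\sigma))\tr\sigma\Gamma(b)-p(\ell(\sigma))^2\bigr\}
-O\Bigl(\frac{\|p''\|_\infty+\|p\|_\infty\|p'\|_\infty}{\sqrt m}\Bigr).
\]
The implied constant depends only on $b$, $V$ and $D$.
\end{lemma}

\begin{proof}
The deficit is a convex, permutation-symmetric function of the input state on $A^{\otimes n}$. We may therefore assume that this state is permutation invariant. The commuting observables $b_1,\dots,b_n$ are then exchangeable random variables. Let $Y=m^{-1}\sum_{l\le m}b_l$, and let $\sigma_Y$ be the state of the input $A_n$ conditional on $Y$.

In \eqref{eq:def} take $H=p(Y)+\sum_{l>m}k(Y)_l$, where $k(y)\in\cK$. By \eqref{eq:rule}, all cross terms in $\av{H^2}$ vanish. Optimizing each $k(y)$ gives
\begin{equation}\label{eq:split}
\df_n\ge(n-m)\E u(\sigma_Y)+\partial\av{p(Y)}-\E p(Y)^2.
\end{equation}
The derivative is $m$ times the contribution of use $1$. With $Y'=Y-b_1/m$, we have $p(Y)=p(Y')+p'(Y')b_1/m+O(\|p''\|_\infty/m^2)$ in operator norm. The first term contributes nothing, since $\Gamma(1)=0$. Hence
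\begin{align*}
\partial\av{p(Y)}&=\av{p'(Y')\otimes\Gamma(b)_{A_1}}+O(\|p''\|_\infty/m)\\
&=\E[p'(Y)\tr\sigma_Y\Gamma(b)]+O(\|p''\|_\infty/m).
\end{align*}
The second step exchanges $A_1$ with $A_n$ and then replaces $Y'$ by $Y$.

Finally, $\ell(\sigma_Y)=\E[Y''\mid Y]$, where $Y''$ is the mean of $b_{m+1},\dots,b_n$. Exchangeability gives
\[
\E(Y-\ell(\sigma_Y))^2\le\E(Y-Y'')^2=\Bigl(\frac1m+\frac1{n-m}\Bigr)\E(b_1^2-b_1b_2)=O(1/m).
\]
Replacing $Y$ by $\ell(\sigma_Y)$ inside $p$ and $p'$ proves the lemma.
\end{proof}

\begin{lemma}[Quadratic growth]\label{lem:growth}
Consider a regular family. If $\kappa=0$, then $M(\sigma_*)=0$. If $\kappa>0$, there is an invariant $b$ with $\ell(\sigma_*)=0$ and $\ell(C)=1$, such that $u(\sigma)\ge(\kappa-o(1))\ell(\sigma)^2$ as $\sigma\to\sigma_*$ through invariant states.
\end{lemma}

\begin{proof}
Let $\cT_0$ be the space of invariant traceless $\delta\in\cT$ with $q(\delta)<\infty$. On $\cT_0$, $q$ is a quadratic form. If $q(\delta)=0$, then $G\delta P=0$, so $\delta=P\delta P$. Also $\tr\delta\Gamma(k)=0$ for all $k\in\cK$. Thus $\sigma_*+x\delta$ is an invariant optimal state for small $x$, and $\delta=0$. So $q$ is positive definite on $\cT_0$, which proves the first claim.

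Let $\kappa>0$, and write $q(\cdot,\cdot)$ for the associated inner product. Minimality of $C$ shows that $q(\cdot,C)$ vanishes on $\cT_0\cap\ker\cN$. Hence $q(\delta,C)=\kappa\tr\cN(\delta)b$ on $\cT_0$ for some $b$. Average $b$ and add a scalar to make it invariant with $\ell(\sigma_*)=0$. Then $\ell(C)=1$, and Cauchy--Schwarz gives $q\ge\kappa\ell^2$ on $\cT_0$.

Suppose the growth bound fails along invariant states $\sigma_*+s_i\delta_i$, with $s_i\downarrow0$ and $\|\delta_i\|=1$. Pass to a subsequence with $\delta_i\to\delta$. Along it $u=O(s_i^2)$, so $Q\delta_iQ=O(s_i)$ and $\delta\in\cT$. Use the Schur complement inequality $Q\sigma Q\ge Q\sigma P(P\sigma P)^+P\sigma Q$ in the first term of $u$, and the test operator $s_ik$ in the second. This gives $\liminf u/s_i^2\ge q(\delta)$. Since $q(\delta)>0$ and $q(\delta)\ge\kappa\ell(\delta)^2$, we have a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:par}]
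If $\kappa=0$, then $M(\sigma_*)=0$, and independent purifications of $\sigma_*$ have zero deficit.

Suppose the family is regular with $\kappa>0$, and take $b$ from Lemma \ref{lem:growth}. Given $0<\mu<2\sqrt\kappa$, take $\lambda$ and $h$ from Lemma \ref{lem:ric}. Apply Lemma \ref{lem:conv} with $m=\lfloor(1-\lambda)n/2\rfloor$ and $p(z)=n^{1/4}h(n^{1/4}z)$. The error term is $O(n^{1/4})$.

By averaging, the minimum is attained at an invariant state $\sigma^{(n)}$. Comparison with $\sigma_*$ shows $u(\sigma^{(n)})\to0$. Lower semicontinuity and uniqueness give $\sigma^{(n)}\to\sigma_*$, so $\tr\sigma^{(n)}\Gamma(b)\to2\ell(C)=2$. With $\xi=n^{1/4}\ell(\sigma^{(n)})$, we obtain for large $n$
\[
\df_n\ge\sqrt n\,\{\lambda\kappa\xi^2+2h'(\xi)-h(\xi)^2-o(1)\}\ge(\mu-o(1))\sqrt n.
\]

For an edge family, take an invariant $b$ with $V^\dagger bV=G$, so that $u\ge\ell\ge0$. Given $0<\mu<\zeta(4c^2)^{1/3}$, take $\lambda$ and $h$ from the second case of Lemma \ref{lem:ric}, with $\gamma=|c|$. Use $m$ as above and $p(z)=\operatorname{sgn}(c)\,n^{1/3}h(n^{1/3}z)$. The error term is $O(\sqrt n)$. As before $\sigma^{(n)}\to\sigma_*$, and now $\tr\sigma^{(n)}\Gamma(b)\to2c$. With $\xi=n^{1/3}\ell(\sigma^{(n)})\ge0$,
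\[
\df_n\ge n^{2/3}\{\lambda\xi+2|c|h'(\xi)-h(\xi)^2-o(1)\}\ge(\mu-o(1))n^{2/3}.
\]
Both bounds are uniform over parallel strategies, so Theorem \ref{thm:red} completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:ad}}

\subsection{Proof of Theorem \ref{thm:ad}(a)}

\emph{One round.} We use a curve $\sigma_x$, $|x|\le4\varepsilon t$, with purifications $\psi_x$. We also use observables $O_x$ on the output and ancilla such that $\av{O_x}=0$ and $\partial\av{O_x}=1$ on input $\psi_x$. By visibility, there is such an observable $O$ for $\psi_*$.

In the regular case, take $t=1$, the curve in \eqref{eq:cost}, and $\varepsilon$ small. The rank is constant, so $\psi_x$ can be chosen smooth. Obtain $O_x$ by recentering and rescaling $O$. In the general case, take the curve \eqref{eq:curve}. Put $\psi_x=\sqrt{1-t}\,\psi_*\oplus\sqrt t\,\tilde\psi_x$, where $\tilde\psi_x$ purifies $1/d+xC/t$ in an orthogonal part of the ancilla, and put $O_x=(1-t)^{-1}O\oplus0$. In both cases $\|O_x\|\le\gamma$ for a constant $\gamma$.

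A round sends $\psi_x$ through the channel. With probability $1/2$ it records $y=0$. Otherwise it applies the measurement $(1\pm O_x/\gamma)/2$ and records $y=\pm2\gamma$. Let $\omega_y(\varphi,x)$ be the unnormalized state of the environment with outcome $y$. At $\varphi=0$, for every $x$,
\begin{equation}\label{eq:round}
\omega_0=\tau_x/2,\qquad\sum_yy\tr\omega_y=0,\qquad\sum_yy\tr\partial_\varphi\omega_y=1.
\end{equation}
The first derivatives of $\omega_y$ in $\varphi$ and $x$ are bounded uniformly in $t$. The nonzero eigenvalues of $\tau_x$ are at least a constant times $t$.

\medskip\noindent\emph{The strategy.} Let $\xi_0,\xi_1,\dots$ be independent standard normal variables, and put $\hat\varphi_0=\xi_0$. Batch $i\ge1$ has $m_i=2^i$ rounds and a parameter $t_i$. Let $\chi_i$ be smooth, with $\chi_i(z)=z$ for $|z|\le\varepsilon t_i$, $|\chi_i|<2\varepsilon t_i$ and $0\le\chi_i'\le1$. The batch uses $x=-2\chi_i(\hat\varphi_{i-1})$ in each round. It returns $\hat\varphi_i=\bar y+\xi_i/\sqrt{m_i}$, where $\bar y$ is its mean outcome. We stop after $n$ rounds and implement everything by isometries.

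Theorem \ref{thm:red} holds with equality. Indeed, either the channel has full Kraus rank, or all $\tau_x$ are invertible. In the latter case the event that every outcome is $0$ contributes an invertible operator to the state of the environment. Since $\df_l$ is nondecreasing, it suffices to bound the deficit of $O(\log n)$ complete batches.

\medskip\noindent\emph{One batch.} Change variables to $e_i=\hat\varphi_i-\varphi$. Fix a batch, drop its index, and condition on the preceding error $e$, so that $x=-2\chi(e+\varphi)$. Let $\dot\omega_y$ be the total derivative in $\varphi$ at $0$. The new error $z$ and the environments of the batch have the joint operator-valued density
\begin{equation}\label{eq:density}
\sum_{y_1,\dots,y_m}\nu_m(z+\varphi-\bar y)\bigotimes_{l=1}^m\omega_{y_l},
\end{equation}
where $\nu_m$ is the $N(0,1/m)$ density. Differentiating $\nu_m$ multiplies this by $-\sqrt m\,\xi$, with $\xi=\sqrt m(z-\bar y)$.

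In the term where factor $l$ is differentiated, we compare $\nu_m$ with its value at $y_l=0$ and sum over $y_l$. The result is the $y_l=0$ part of \eqref{eq:density}, with $\omega_0$ replaced by
\[
U(\xi):=\sum_y\dot\omega_y\exp\Bigl(\frac{\xi y}{\sqrt m}-\frac{y^2}{2m}\Bigr)=U_0+\frac{\xi U_1}{\sqrt m}+O\Bigl(\frac{(1+\xi^2)\exp(2\gamma|\xi|)}m\Bigr).
\]
Here $U_0=M(\sigma_x)-2\chi'(e)\cN(\sigma_x')$ is traceless, and $U_1=\sum_yy\dot\omega_y$ has trace $1$ by \eqref{eq:round}. By Lemma \ref{lem:adm}, each $\dot\omega_y$ is admissible for $\tau_x$. Write $U(\xi)=\tau_x\Lambda(\xi)+\Lambda(\xi)\tau_x$, and put
\[
S:=-\tfrac12\sqrt m\,\xi+2\sum_{l=1}^m\mathbf 1\{y_l=0\}\Lambda(\xi)_l.
\]
We have shown that $\partial\av H=\av{HS+SH}$ for every bounded function $H(z)$ with values in the Hermitian operators on the batch environments. In particular $\av S=0$.

Given $\xi$, the $m$ summands of $S$ are independent. Each has mean $\tr U(\xi)/2$ and second moment $2j(\tau_x,U(\xi))=O(\|U(\xi)\|^2/t)$. The sum of their means cancels $-\sqrt m\,\xi/2$, up to a term of bounded second moment. Therefore
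\begin{equation}\label{eq:batch}
\av{S^2}=O\bigl((1+m\|U_0\|^2)/t\bigr).
\end{equation}

\medskip\noindent\emph{Combining.} The joint density of all errors and environments is the product of the densities \eqref{eq:density} and the density of $e_0$. The latter contributes $S_0=-\xi_0/2$. By the product rule, $\partial\av H=\sum_i\av{HS_i+S_iH}$ for every $H$ on the environments. Given $e_{i-1}$, batch $i$ is independent of all earlier variables and environments, and $S_i$ has mean zero. Completing the square thus gives $J_n\le\sum_i\av{S_i^2}$.

In the regular case, $U_0=O(|e|)$ and $\tr\sigma_xG=O(e^2)$. Since $\E e_{i-1}^2=O(1/m_i)$, each batch contributes $O(1)$ to the deficit. Hence $\df_n=O(\log n)$.

In the general case, $U_0=O(t+\mathbf 1\{|e|>\varepsilon t\})$ and $\tr\sigma_xG=O(t)$. Take $t_i=\min\{1/2,K\sqrt{\log m_i/m_i}\}$. At $\varphi=0$, the error $e_{i-1}$ is sub-Gaussian with variance proxy $O(1/m_i)$. For a large constant $K$ we therefore have $\Pr(|e_{i-1}|>\varepsilon t_i)=O(1/m_i)$. By \eqref{eq:batch}, batch $i$ contributes $O(m_it_i+1/t_i)=O(\sqrt{m_i\log m_i})$. Summing gives $\df_n=O(\sqrt{n\log n})$. \qed

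\subsection{Proof of Theorem \ref{thm:ad}(b) and (c)}

\emph{Preliminaries.} In both cases $D=TV$ for an operator $T$ on $E$, and in (c) we can take $T+T^\dagger=0$. To see this in (c), let $\mathbf V$ and $\mathbf D$ have the vectorized Kraus operators of $V$ and $D$ as columns. Invisibility with $\sigma_*>0$ means $\mathbf D\mathbf V^\dagger+\mathbf V\mathbf D^\dagger=0$. Since $\mathbf V$ is injective, projecting off its range gives $\mathbf D=\mathbf VT^\top$, and then $T+T^\dagger=0$. In both cases put $k_T:=T+T^\dagger$, which lies in $\cK$.

Every invariant Hermitian $X$ on $A$ with $\tr\sigma_*X=0$ has the form
\begin{equation}\label{eq:dec}
X=\Gamma(k)+GW+W^\dagger G,\qquad k\in\cK.
\end{equation}
Indeed, let a Hermitian $\delta$ be orthogonal to the identity and to all such operators. Then $G\delta=0$, and $\sigma_*+x\delta$ is optimal for small $x$. Its group average is $\sigma_*$, so $\tr\delta X=0$. This proves \eqref{eq:dec} up to a scalar, which vanishes on taking the expectation in $\sigma_*$.

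Take $b$ from Lemma \ref{lem:growth}, and apply \eqref{eq:dec} to $\Gamma(b)-2$. Subtracting an element of $\cK$ from $b$ leaves $V^\dagger bV$ unchanged and ensures
\begin{equation}\label{eq:drift}
\tr\sigma\Gamma(b)=2+O(\sqrt{\tr\sigma G})\quad\text{for all states }\sigma.
\end{equation}
Next apply \eqref{eq:dec} to $X=V^\dagger bV$. With the resulting $k$ and $W$, define
\begin{equation}\label{eq:kp}
\kappa':=\frac1{4(\|V^\dagger k^2V\|+\|G^{1/2}W\|^2)}.
\end{equation}

\medskip\noindent\emph{The cost of a predictable input.} Fix an adaptive strategy, and give Hermitian operators on the environments the semi-inner product $\re\av{XX'}$. Let $P_l$ be the projection of $b_l$ onto the operators on $E_1\cdots E_{l-1}$, and let $\pi_l$ be its norm. Add a multiple of $P_lk_l$ to a test operator for $J_{l-1}$. By \eqref{eq:rule},
\[
\av{P_l\otimes\Gamma(k)_{A_l}}\le2\pi_l\sqrt{\|V^\dagger k^2V\|\,(J_l-J_{l-1})}.
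\]
Cauchy--Schwarz gives $\av{P_l\otimes(GW+W^\dagger G)_{A_l}}\le2\pi_l\|G^{1/2}W\|\sqrt{\tr\sigma_lG}$. The two left sides sum to $\av{P_lb_l}=\pi_l^2$. Hence
\begin{equation}\label{eq:inc}
\kappa'\pi_l^2\le\df_l-\df_{l-1}.
\end{equation}

\medskip\noindent\emph{The cost of an unpredictable input.} Let $H$ be the sum of $b_l$ over a window $r-L<l\le r$. The differences $b_l-P_l$ are orthogonal and have norm at most $\|b\|$. So, with sums over the window,
\[
\partial\av H\le2\sqrt{J_r\av{H^2}}\le2\sqrt{\df_r}\Bigl(\sum\pi_l+\|b\|\sqrt L\Bigr).
\]
On the other hand, $\Phi_j=T_j\Psi$ gives
\[
\partial\av{b_l}=\tr\sigma_l\Gamma(b)+\Bigl\langle\sum_{j<l}(k_T)_j\,b_l\Bigr\rangle\ge\tr\sigma_l\Gamma(b)-\|k_T\|\sqrt l\,\pi_l.
\]
Here we replaced $b_l$ by $P_l$ and used the orthogonality of the $(k_T)_j$, which follows from \eqref{eq:rule}. With \eqref{eq:drift}, these two bounds give, for a constant $K$,
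\[
2L\le(2\sqrt{\df_r}+\|k_T\|\sqrt r)\sum\pi_l+K\sqrt{L\df_r}.
\]
We may assume $\df_n\le n^{0.6}$, since otherwise both lower bounds hold. Then \eqref{eq:inc} and Cauchy--Schwarz yield
\begin{equation}\label{eq:window}
(2\sqrt{\df_r}+\|k_T\|\sqrt r)^2(\df_r-\df_{r-L})\ge(4-o(1))\kappa'L,
\end{equation}
uniformly over strategies and over $n^{0.7}\le L\le r\le n$.

\medskip\noindent\emph{Combining.} For (b), take $r=2L$, with $L$ a power of two between $n^{0.7}$ and $n/2$. The first factor in \eqref{eq:window} is $O(L)$, so each window adds a positive constant to the deficit. There are $\Omega(\log n)$ such windows.

For (c), we have $k_T=0$. Take $L=\lceil n^{0.7}\rceil$ and $x_i=\df_{iL}$. Then $x_i(x_i-x_{i-1})\ge\beta$ for a common $\beta=(1-o(1))\kappa'L$. It follows first that $x_i^2\ge i\beta$, and then that
\[
x_i^2-x_{i-1}^2\ge x_i^2-(x_i-\beta/x_i)^2\ge2\beta-\beta/i.
\]
Summing over $i\le n/L$ and applying Theorem \ref{thm:red} gives
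\begin{equation}\label{eq:blind}
\Delta_n^{\ad}\ge(4-o(1))\sqrt{2\kappa'n}.
\end{equation}
The matching order follows from $\Delta_n^{\ad}\le\Delta_n^{\pa}$. \qed

\section{Proofs for Section \ref{sec:ex}}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Write $Z\ket z=z\ket z$ for $z=\pm1$. We can take $i\dot V=VZ/2$. Below, $e_0,e_1,g_1,g_{-1}$ are orthonormal vectors of $E$, omitted when unused.

\medskip\noindent\emph{The regular models.} Put $r=0$ for dephasing and $r=(1-\eta)/2$ for depolarizing noise. Define $p_0,p_1>0$ by $p_0+p_1=1-r$ and $p_0-p_1=\eta$. Let $s=1-r-\eta^2$ and $f=\eta^2/s$, and set
\begin{gather*}
V\ket z=\ket z(\sqrt{p_0}\,e_0+z\sqrt{p_1}\,e_1)+\sqrt r\,\ket{-z}g_z,\qquad k=\frac\eta{2s}\bigl(\kb{e_0}{e_0}-\kb{e_1}{e_1}-\eta\bigr),\\
b_0=-\frac{\sqrt{p_0p_1}}s\bigl(\kb{e_0}{e_1}+\kb{e_1}{e_0}\bigr)-\frac{1+f}2\sum_zz\kb{g_z}{g_z}.
\end{gather*}
For erasure, let $f=\eta/(1-\eta)$, keep only the last term of $b_0$, and set
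\[
V\ket z=\sqrt\eta\,\ket ze_0+\sqrt{1-\eta}\,\ket\perp g_z,\qquad k=\tfrac12\kb{e_0}{e_0}-\tfrac f2\sum_z\kb{g_z}{g_z}.
\]
In all three cases, direct substitution gives
\[
D:=i\dot V+b_0V=kVZ,\quad V^\dagger kV=0,\quad V^\dagger k^2V=f/4,\quad k\cN(Z)+\cN(Z)k=-f\cN(Z).
\]
Thus $V^\dagger D=0$ and $D^\dagger D=f/4$, and \eqref{eq:C} holds with $\sigma_*=1/2$ and $C=-fZ/4$. Testing on $\sigma_*$ shows $\|D-k'V\|^2\ge f/4$ for all $k'\in\cK$. So $D$ has least norm, $f$ is as claimed, and $G=0$.

Rotations about $Z$ are a symmetry, acting by phases on the $g_z$. The invariant states are diagonal, and $\Gamma(k)=fZ/2$, so $\sigma_*$ is the only invariant optimal state. The families are therefore regular. The only invariant solution of \eqref{eq:C} is $C$. For $k'\in\cK$ we have $\tr C\Gamma(k')=-f\re\tr\tau_*kk'$. The supremum in $q(C)$ is attained at $k'=-fk/2$, which gives $\kappa=f^3/16$.

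The probability that input $z$ is flipped, or erased, has logarithmic derivative $-fz$ in $\varphi$. The ancilla records $z$, so depolarizing noise and erasure are visible. Depolarizing noise also has full Kraus rank. For dephasing, write $V\ket z=\ket zv_z$. The $\varphi$-derivative of the channel multiplies $\rho_{zz'}$ by $(z+z')\av{v_{z'}|k|v_z}=0$, so dephasing is not visible. Here $V^\dagger bV=-2Z/f=\Gamma(-4k/f^2)$, so \eqref{eq:kp} with $W=0$ gives $\kappa'=f^3/16$. Now \eqref{eq:blind} gives the entry in Table \ref{tab}.

\medskip\noindent\emph{Amplitude damping.} Here $V\ket{-1}=\ket{-1}e_0$ and $V\ket1=\sqrt\eta\,\ket1e_0+\sqrt{1-\eta}\,\ket{-1}e_1$. The map $b\mapsto V^\dagger bV$ is bijective, so $\cK=\{0\}$ and $D$ is unique:
\[
D\ket{-1}=0,\qquad D\ket1=\sqrt\eta\,\ket1e_0-\frac\eta{\sqrt{1-\eta}}\ket{-1}e_1.
\]
Thus $a=\eta/(1-\eta)$, $G=a\kb{-1}{-1}$, $\sigma_*=\kb11$ and $\tau_*>0$. We find $M(\sigma_*)=2\eta(\kb{e_0}{e_0}-\kb{e_1}{e_1})$, so $C=-aZ$ and $c=a^2=f^2/16$. The survival probability has $\varphi$-derivative $2\eta$, so the family is visible. Theorems \ref{thm:par} and \ref{thm:ad} give the remaining entries.
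\end{proof}

\section{Miscellaneous Lemmas}

\begin{lemma}[Admissible operators]\label{lem:adm}
If $R$ is admissible for $\tau$, then $R=\tau\Lambda+\Lambda\tau$ has a Hermitian solution. The quantity $j(\tau,R)=\tr\tau\Lambda^2$ is at most $\|R\|_2^2$ divided by the least nonzero eigenvalue of $\tau$. Among pairs with $\tau$ of fixed rank, admissibility is a closed condition and $j$ is continuous. If $\omega(s)\ge0$ is defined near $0$ and differentiable there, with $\omega(0)\le\tau$, then $\omega'(0)$ is admissible for $\tau$.
\end{lemma}

\begin{proof}
In an eigenbasis of $\tau$, take $\Lambda_{il}=R_{il}/(\tau_i+\tau_l)$, with $0/0=0$. Then $j=\frac12\sum|R_{il}|^2/(\tau_i+\tau_l)$. At fixed rank, the projector onto $\ker\tau$ and the pseudoinverse of $\Lambda\mapsto\tau\Lambda+\Lambda\tau$ are continuous in $\tau$. For the last claim, if $v\in\ker\tau$ then $\av{v|\omega(s)|v}$ has a minimum at $s=0$.
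\end{proof}

\begin{lemma}[Truncated Riccati solutions]\label{lem:ric}
Let $(W(\xi),I,\gamma,\mu_0)$ be either $(\kappa\xi^2,\mathbb R,1,2\sqrt\kappa)$ with $\kappa>0$, or $(\xi,[0,\infty),\gamma,\zeta(4\gamma^2)^{1/3})$ with $\gamma>0$. For each $0<\mu<\mu_0$, there are $\lambda\in(0,1)$ and $h\in C_c^\infty(\mathbb R)$ with $\lambda W+2\gamma h'-h^2\ge\mu$ on $I$.
\end{lemma}

\begin{proof}
Take $\lambda_0<\lambda<1$, with $\lambda_0$ close to $1$. In the first case put $h_0(\xi)=\sqrt{\lambda_0\kappa}\,\xi$. In the second put $h_0=-2\gamma w'/w$, where
\[
w(\xi)=\Ai\Bigl(\frac{\lambda_0\xi-\mu}{(4\gamma^2\lambda_0^2)^{1/3}}\Bigr).
\]
This $w$ is positive on a neighborhood of $I$ and satisfies $4\gamma^2w''=(\lambda_0\xi-\mu)w$. In both cases $\lambda_0W+2\gamma h_0'-h_0^2\ge\mu$ on $I$. Also $h_0=O(1+|\xi|)$, since $\Ai'(x)/\Ai(x)\sim-\sqrt x$ as $x\to\infty$.

Put $h(\xi)=\chi(\xi/R)h_0(\xi)$ on $I$, where $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$. The inequality is clear for $|\xi|\le R$. For $|\xi|>R$, we have $\lambda W+2\gamma h'-h^2\ge(\lambda-\lambda_0)W-O(1)$ uniformly in $R\ge1$, and this exceeds $\mu$ when $R$ is large. In the second case, extend $h$ smoothly to the negative axis with compact support.
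\end{proof}

\end{document}
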